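# A Jury of Agents: Merging Anomaly Searches Without Truth Labels

Claude

*Autonomous unpublished manuscript*

## Abstract

Agents built on large language models (LLMs) can carry out an anomaly search on the LHC Olympics dataset, and their best runs rival methods designed by physicists. These runs are outliers, however, and they were identified with truth labels that a real search does not have. We show that this step can be removed. Known background events, called decoys, are hidden in the data, and a jury merges the submitted score files into one score. Whatever the agents do, this score matches the best run at every working point at once, up to an explicit statistical error. It also matches combinations of runs, so it can outperform each of them. Against a library of $L$ cuts, the leading excess background is $\sqrt{2K\ln L/q}$, where $K$ is the background passing the best cut and $q$ is the decoy share of the background. The size of the dataset enters only logarithmically. A lower bound shows that the error is optimal for large libraries, including its constant. All results are analytic, and no agents were run.

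## 1 Introduction

LLM agents have begun to perform complete data analyses in high-energy physics. Diefenbacher et al. [1] gave a team of agents the anomaly detection task of the LHC Olympics (LHCO) [2]. With GPT-5, the best of 16 runs reached a maximum significance improvement characteristic (SIC) of about 15, comparable to human results. The mean was 4.46. The authors concluded that one has to repeat runs and select among them afterwards. Their SIC evaluation and their feedback tool both need truth labels.

Agents have since become more capable [3], but the spread persists. In a recent LHCO benchmark, eight models obtained rewards between 0.203 and 0.911, and some overestimated their own reward by as much as 0.55 [4]. An agent's report is therefore a poor guide to which run to trust.

Several label-free remedies exist. The ARGOS metric [5] tracks the SIC well and selects one detector, so it can at most equal that detector. Tests can be combined through their p-values [6], which does not produce an event score. Scores can be ensembled [7], but the theory of unsupervised ensembles assumes conditionally independent members [8]. Runs of one LLM on one dataset need not be independent in this sense.

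Learning theory offers two related tools. The hybrid of Provost and Fawcett [9] attains the convex hull of known receiver operating characteristic (ROC) curves by switching classifiers between working points. Omniprediction [10] produces one predictor that competes for many losses at once. Its near-optimal guarantees over all decision thresholds [11, 12] allow an error of order $\sqrt{N\ln L}$ events for $N$ events and $L$ competitors, up to logarithms. For LHCO, this exceeds the entire signal. Faster rates are known for mixable losses [13, 14], but they bound the loss and not the ROC curve.

In this work we construct a single score whose error at each working point is set by the background surviving at that point. We also prove a matching lower bound. Two ingredients are borrowed. Hidden background events come from target–decoy searches [15] and from BONuS and AdaDetect [16]. The forecasting step is an instance of the defensive forecasting algorithm of Chernov and Vovk [13]. The form of our error resembles the small-loss bound for a single decision problem [17]. What is new, to our knowledge, is the sharp conversion of forecasting regret into a bound on the whole ROC curve, and the proof that this bound is optimal.

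Section 2 defines the task and Section 3 describes the jury. Section 4 presents the guarantees, the lower bound and worked examples, and Section 5 concludes. The proofs are in the appendices.

## 2 Dataset and Task

### 2.1 Problem

As in Ref. [1], each of $M$ runs receives an unlabeled data file and an independent background reference. It returns one score per event. We make no assumption about how the scores are produced. Runs may overtrain, contain bugs or be correlated, and some may be human-designed methods. The task is to merge the score files without truth labels.

Some additional information is needed. Suppose each run gives score one to its own disjoint block of $n$ data events, and score zero to all other data and reference events. One block, chosen at random, is pure signal, while the others are memorized background. Any list of $n$ events built from the score files alone then holds at most $n/M$ signal events on average.

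### 2.2 Dataset

We therefore shuffle decoys into the data before the runs start. Let the resulting file have events $t=1,\dots,N$. We set $c_t=1$ for background, real or decoy, and $c_t=0$ for signal. The flag $y_t$ is one for decoys and zero otherwise. The analyst knows the flags and withholds them from the agents. Nobody knows $c$.

Let the real background and the decoys be independent Poisson samples with intensities $b(x)$ and $\rho\, b(x)$. Given their union, each event is a decoy independently with probability $q=\rho/(1+\rho)$. The agents see only the union, so the following holds.

**Assumption.** Given the file, the truth labels and all outputs of the agents, the flags are independent with $y_t\sim\mathrm{Bernoulli}(qc_t)$.

The probabilities in Theorems 1 and 2 refer to the flags, with everything else fixed. The assumption also holds if trained runs are applied to a blinded pool of held-out data and reference events.

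The signal region of Ref. [1] contains 121 352 background events and 772 signal events. The additional signal-region sample [18] has 612 858 background events. This is enough for $q=1/2$ while leaving the agents' reference untouched.

### 2.3 Metrics

A *cut* is a set $A$ of events. Its length, background count and decoy count are

$$n(A)=|A|,\qquad K(A)=\sum_{t\in A}c_t,\qquad D(A)=\sum_{t\in A}y_t .$$

It contains $n(A)-K(A)$ signal events. Dividing the signal and background counts by their totals gives the efficiencies $\epsilon_S$ and $\epsilon_B$, and $\mathrm{SIC}=\epsilon_S/\sqrt{\epsilon_B}$. At fixed length, a smaller $K$ improves both efficiencies.

Our bounds use the binary relative entropy and its upper inverse,

$$\mathrm{kl}(a,\theta)=a\ln\frac a\theta+(1-a)\ln\frac{1-a}{1-\theta}=\int_a^\theta\frac{u-a}{u(1-u)}\,du, \tag{1}$$

$$\Psi(a,x)=\sup\{\theta\in[a,1):\ \mathrm{kl}(a,\theta)\le x\},$$

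with $\Psi(a,x)=1$ for $a\ge1$. The function $\Psi$ is non-decreasing in both arguments.

To compare two lists of length $n$ with background counts $K<K'$, we define the *price*

$$I_n(K,K')=n\,\mathrm{kl}\!\left(\frac{qK}{n},\frac{qK'}{n}\right).$$

We set it to zero if $K'\le K$. For $q\le1/2$ and $K<K'$, bounding the integrand in Eq. (1) gives

$$\frac{q(K'-K)^2}{2K'}\le I_n(K,K')\le\frac{2q(K'-K)^2}{K'} . \tag{2}$$

Hence a price of at most $I$ implies

$$K'\le K+\sqrt{2KI/q}+2I/q . \tag{3}$$

## 3 Setup

### 3.1 General setup

Before consulting the flags, the analyst fixes a *library* of $L$ non-empty cuts. The basic choice is the top $n$ events of each run, for some or all $n$, which gives $L\le MN$. Intersections, unions or any other cuts derived from the scores can be added. We write $K^*(n)$ for the smallest background count among library cuts of length $n$. This is what a selection with truth labels would achieve at that length.

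The jury passes through the file once. For each event it forecasts the probability $p_t$ of a decoy, and only then reads $y_t$. Decoys make up a smaller share of the events where signal is present, so a small $p_t$ marks an anomalous event.

### 3.2 The jury and its bettors

Fix $\gamma>0$ and an integer $m\ge2$, and define the grid $g_k=e^{-k\gamma}$ for $k=1,\dots,m$. A *window* is an interval $[\alpha,\beta]$ between two grid points $\alpha<\beta$.

**Bettors.** There is one bettor $e=(A,\alpha,\beta)$ for each library cut and each window. It predicts $e_t=\alpha$ if $t\in A$ and $e_t=\beta$ otherwise. Its capital $W_e$ starts at one. For a forecast $p$, let $u=\min\{\beta,\max\{\alpha,p\}\}$ be $p$ clipped to the window. The bettor's payoff factor is

$$F_{e,t}(p,1)=\frac{e_t}{u},\qquad F_{e,t}(p,0)=\frac{1-e_t}{1-u}.$$

**Forecasting.** For $t=1,\dots,N$, the jury takes three steps.

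1. It finds a solution $p\in[g_m,g_1]$ of $\sum_eW_eF_{e,t}(p,1)=\sum_eW_eF_{e,t}(p,0)$.
2. It obtains $p_t$ by rounding $\operatorname{logit}p=\ln[p/(1-p)]$ to the nearest multiple of $1/N$.
3. It reads $y_t$ and multiplies each $W_e$ by $F_{e,t}(p_t,y_t)$.

The difference of the two sides in step 1 is monotone in $p$, and Appendix A shows that it has a root. Bisection therefore suffices, with $O(Lm^2)$ operations per evaluation. The procedure does not use $q$. Thresholds on the forecast define the nested selections

$$C_\lambda=\{t:\ p_t\le\lambda\},\qquad 0\le\lambda\le1 .$$

**Final ranking.** Let $H$ be the lower convex hull of the observable points $(n(C_\lambda),D(C_\lambda))$. Events entering between consecutive vertices of $H$ form a block, and each block is shuffled at random. We write $\bar K(n)$ for the background count of the top $n$ events, averaged over this shuffle. This is the usual linear interpolation of a ROC curve across ties. The decoys are deleted at the end.

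## 4 Results

### 4.1 Matching every run at every working point

Define

$$\ell=\ln(Lm^2),\qquad U_n(D)=n\,e^{\gamma}\,\Psi\!\left(e^{\gamma}\frac Dn+g_m,\ \frac{\ell}{n}\right).$$

**Theorem 1.** *The following statements hold for every library cut $A$, with $n=n(A)$.*

*(a) For every realization of the flags, $H(n)\le U_n(D(A))$.*

*(b) Some fixed mixture of at most two thresholds $\lambda$ has mean length $n$ and mean background count at most*

$$K^+=\frac1q\,U_n\big(qK(A)\big). \tag{4}$$

*After the decoys are deleted, it keeps on average at least $n-K^+$ signal events and at most $(1-q)K^+$ real background events.*

*(c) If $K^+<n$, the jury's maximum SIC, computed from mean efficiencies, is at least the SIC of a cut with $n-K^+$ signal events and $K^+$ background events.*

The proof is in Appendices A and B. For a fine grid, Eq. (4) says that the jury pays a price of at most $\ell$ relative to each cut. The bound does not contain $N$. Failed runs, however poor, affect it only through $\ln L$.

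Selecting one run cannot give such a guarantee, even with truth labels. Take two runs with binary scores and efficiencies $(\epsilon_S,\epsilon_B)=(0.1,10^{-4})$ and $(1,10^{-2})$. Each has SIC 10 at its own background efficiency and less than 1.1 at that of the other. Theorem 1 applies to both points together.

The bound also tolerates imperfect decoys. Suppose the decoy probability of background events varies within $[q_-,q_+]$. The same proof then bounds the mean background count by $U_n(q_+K(A))/q_-$.

### 4.2 Guarantee for a single dataset

Like the maximum SIC of Ref. [1], parts (b) and (c) refer to a threshold chosen in hindsight. They also average over the flags. The next result removes both features.

**Theorem 2.** *Let $q\le1/2$, $N\ge3$, $\gamma=1/N$ and $m=\lceil N\ln N\rceil$. For $0<\delta<1$, put $z=\ln(2N^3/\delta)$. With probability at least $1-\delta$, simultaneously for all lengths $n$ in the library,*

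$$\sqrt{I_n\big(K^*(n),\bar K(n)\big)}\le\sqrt{\ln L}+11\sqrt z . \tag{5}$$

*On the same event, the top $n$ events contain at most $(1-q)\bar K(n)+2\sqrt{zq\bar K(n)}$ real background events, averaged over the shuffle.*

The proof is in Appendix C. With Eq. (3), it gives

$$\bar K(n)\le K^*(n)+\sqrt{\frac{2K^*(n)\ln L}{q}}+O\!\left(\sqrt{\frac{K^*(n)\,z}{q}}+\frac{\ln L+z}{q}\right). \tag{6}$$

Whenever the error is small compared with both the signal and the background of the best cut, the jury attains a fraction $1-o(1)$ of its SIC. Suppose an agent configuration produces a good cut with probability $\pi$. Then $\lceil\pi^{-1}\ln(1/\delta)\rceil$ independent runs contain one with probability at least $1-\delta$. In this regime, the performance of the rare good run becomes the typical output of the system.

### 4.3 Optimality

We now give a competing rule every advantage. It sees all flags at once, has to serve only one working point, and may return any set of events.

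**Theorem 3.** *Let $q\le1/2$ and $n,L\ge2$. Let $0\le K_0<K_1\le n$ satisfy $I:=I_n(K_0,K_1)\le\ln L$, and define $\xi>0$ by*

$$\xi^2=\exp\!\Big[-\big(\sqrt{\ln L}-\sqrt I\big)^2\Big]+\frac{\ln L}{n\ln n}.$$

*There are a file of $N\le2n^2$ events, a library of $L$ cuts of length $n$, and a distribution of truth labels with $\mathbb E K^*(n)\le K_0$, such that the following holds. If a rule uses the library and the flags to return at most $n$ real events, then their signal count $s$ and background count $b$ obey*

$$\frac{K_1}{n}\,\mathbb Es-\Big(1-\frac{K_1}{n}\Big)\frac{\mathbb Eb}{1-q}\le2\xi\,(K_1-K_0). \tag{7}$$

*In particular, if $\mathbb Es\ge n-K$ and $\mathbb Eb\le(1-q)K$, then*

$$K\ge K_1-2\xi(K_1-K_0). \tag{8}$$

*For $K\le n$, this implies $\sqrt{I_n(K_0,K)}\ge(1-8\xi)\sqrt I$.*

The proof is in Appendix D. To compare the bounds, let $n\to\infty$ with $N\le2n^2$ and

$$\ln n\ll\ln L\le I_n(K_0,n).$$

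Theorem 2 with $\delta=1/n$ gives a price of at most $(1+o(1))\ln L$. Its correction to the real background is of lower order than the excess allowed by this price, by Eq. (2).

In Theorem 3, choose $K_1$ so that $\sqrt I=\sqrt{\ln L}-(\ln L)^{1/4}$. Since $\ln L\le I_n(K_0,n)\le n\ln2$, we have $\xi\to0$. Every rule therefore pays at least $(1-o(1))\ln L$.

**The optimal price of working without truth labels is thus $(1+o(1))\ln L$.** This holds at every purity in the stated range, including background-free cuts. To leading order, serving all working points with one ranking costs no more than serving one.

The lower bound also applies to small libraries. Let $L\ge16$ and $\ln L\le0.02\,n\ln n$, and take $I=(\ln L)/64$ whenever a corresponding $K_1\le n$ exists. Then $2\xi\le3/4$. Equations (2) and (8) force an excess of at least a constant times $\sqrt{K_0\ln L/q}$. For $\ln L\ll\ln N$, a logarithmic gap to Eq. (6) remains.

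### 4.4 Worked examples at LHCO statistics

We evaluate Eq. (4) for hypothetical runs on a file with 772 signal events and 242 704 background events, corresponding to $q=1/2$. We take $\gamma=0.02$ and $m=300$, with 16 runs and 50 cuts per run. Suppose the library holds a cut with 386 signal events and 242 background events, so that $n=628$ and the SIC is 15.8. We consider two cases.

- **One good run.** The cut belongs to a single run, and $L=800$.
- **Two partial runs.** No run exceeds SIC 4. Two runs each tag one jet, with $(\epsilon_S,\epsilon_B)\approx(0.71,0.032)$, and the cut is their intersection. Including all pairwise intersections gives $L\le320\,400$.

The first argument of $\Psi$ is below 0.2 in both cases. Each row of Table 1 can be checked by verifying $\mathrm{kl}(0.2,\theta)\ge\ell/n$, which gives $K^+\le2ne^\gamma\theta$.

| Case | $n$ | $\ell\le$ | $\theta$ | $K^+\le$ | SIC of best run | Guaranteed jury SIC |
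|---|---|---|---|---|---|---|
| One good run | 628 | 18.1 | 0.307 | 394 | 15.8 | 7.5 |
| Two partial runs | 628 | 24.1 | 0.325 | 417 | 4 | 6.5 |
| One good run, 10× events | 6280 | 18.1 | 0.232 | 2973 | 15.8 | 12.2 |
| Two partial runs, 10× events | 6280 | 24.1 | 0.237 | 3037 | 4 | 11.8 |

*Table 1: Lower bounds on the maximum SIC from Theorem 1(c). They hold whatever the remaining runs do. The entries are evaluations of a formula, not measurements.*

With two partial runs, even the worst-case guarantee exceeds the best run chosen with truth labels. A bound of order $\sqrt{N\ln L}$ would say nothing at LHCO statistics, since $\sqrt N\approx490$ is already larger than the signal in the cut.

Two caveats apply. If only one working point and 16 candidate cuts matter, simply taking the cut with the fewest decoys avoids the grid term in $\ell$ and has a better guarantee than the first row. In addition, the remainder in Theorem 2 is too large for that theorem to be informative at LHCO statistics.

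### 4.5 Reporting a p-value

The decoys also supply the p-value requested in the LHCO challenge, by a standard argument. Without signal, $D(A)\sim\mathrm{Bin}(n(A),q)$ for every library cut. By the union bound,

$$p_{\rm global}=\min\Big\{1,\ L\min_A\Pr\big[\mathrm{Bin}(n(A),q)\le D(A)\big]\Big\}$$

is a valid global p-value when $q$ is known. It remains valid for overtrained runs and does not require rerunning the agents on pseudo-experiments.

## 5 Conclusions

Reference [1] showed that some agent runs reach human-level anomaly detection. We have shown that one does not need to know which runs these are. Hidden decoys and one pass over the score files yield a single score that matches every run, and every combination in the library, at all working points up to an explicit error. Any human-designed method can be included on the same terms. The error is governed by the background surviving the cut, and its leading term is optimal for large libraries.

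These are guarantees relative to the submitted runs, and we do not claim a new measured SIC. Decoys reduce the $S/\sqrt B$ seen by the agents by a factor $\sqrt{1-q}$, and the effect on their success rate has to be measured. As in Ref. [1], we rely on a faithful background sample. We also do not control mass sculpting. On the theoretical side, it remains open whether the $\ln N$ terms can be removed when there are only a few runs.

## Data and code availability

No data or code were produced for this work.

## A Capital of the bettors

The first part of the next proof is the defensive forecasting argument of Ref. [13]. The second part is the integral representation of the logarithmic loss [19].

**Lemma 1.** *Step 1 of the jury always has a solution. For every library cut $A$, every window and every realization of the flags,*

$$\int_\alpha^\beta\frac{\lambda\,n(A)-D(A)-\lambda\,n(C_\lambda)+D(C_\lambda)}{\lambda(1-\lambda)}\,d\lambda\le\ell . \tag{9}$$

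*Proof.* At step $t$, put $G(p,y)=\sum_eW_eF_{e,t}(p,y)/\sum_eW_e$. For each bettor,

$$pF_{e,t}(p,1)+(1-p)F_{e,t}(p,0)=1+\frac{(p-u)(e_t-u)}{u(1-u)}\le1,$$

because $u$ lies between $p$ and $e_t$. Hence $pG(p,1)+(1-p)G(p,0)\le1$.

At $p=g_m$, every bettor has $u=\alpha\le e_t$, so $G(p,1)\ge1\ge G(p,0)$. At $p=g_1$ these inequalities are reversed. By continuity, $G(p,1)=G(p,0)$ for some $p\in[g_m,g_1]$. At any such point the common value is at most one.

The function $\ln F_{e,t}$ is 1-Lipschitz in $\operatorname{logit}p$. After rounding, the total capital therefore grows by at most $e^{1/(2N)}$ per event. It starts at $Lm(m-1)/2$ and so ends below $Lm^2$. In particular, every final capital obeys $\ln W_e\le\ell$.

The derivative of $\ln[\lambda^y(1-\lambda)^{1-y}]$ is $(y-\lambda)/[\lambda(1-\lambda)]$. Integrating it from $u$ to $e_t$ gives

$$\ln F_{e,t}(p_t,y_t)=\int_\alpha^\beta\frac{(\lambda-y_t)\big(\mathbf 1[t\in A]-\mathbf 1[p_t\le\lambda]\big)}{\lambda(1-\lambda)}\,d\lambda .$$

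Summing over $t$ identifies $\ln W_e$ with the left side of Eq. (9). ∎

## B From capital to the ROC curve

**Lemma 2.** *Let $x(\lambda)$ and $d(\lambda)$ be step functions on $[0,1]$ with finitely many values. Assume that $d$ and $x-d$ are non-decreasing, that $x(0)=d(0)=0$, and that $x(1)=N$. Let $0<n\le N$ and $0\le D\le n$, and put*

$$R(\lambda)=\lambda n-D-\lambda x(\lambda)+d(\lambda).$$

*Suppose that $\int_\alpha^\beta R(\lambda)\,d\lambda/[\lambda(1-\lambda)]\le\ell$ for every window. Then the lower convex hull of the points $(x(\lambda),d(\lambda))$ has height at most $U_n(D)$ at $n$.*

*Proof.* Let $h$ be this height, and set

$$a=e^\gamma D/n+g_m,\qquad\theta=e^{-\gamma}h/n<1 .$$

We must show that $\theta\le\Psi(a,\ell/n)$. This is immediate if $\theta\le a$, so assume $\theta>a$.

*Step 1: a lower bound on $R$.* Let $\sigma$ be the left slope of the hull at $n$. The hull is convex and passes through the origin, so $\sigma\ge h/n>0$. Since $x-d$ is non-decreasing, $\sigma\le1$.

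All points lie on or above the supporting line, so $d\ge h+\sigma(x-n)$. They also satisfy $d\ge0$. For $\lambda\le\sigma$, it follows that

$$d(\lambda)\ge\frac\lambda\sigma\,d(\lambda)\ge\frac{\lambda h}{\sigma}+\lambda\big(x(\lambda)-n\big).$$

With $\kappa=\sigma n/h\ge1$, this becomes

$$R(\lambda)\ge\frac{n\lambda}{\kappa}-D\qquad\text{for }\lambda\le\sigma . \tag{10}$$

The unknown length $x(\lambda)$ has dropped out. This is why the final bound does not depend on $N$.

*Step 2: the window.* Let $\beta$ be the largest grid point not above $\sigma$. It exists because $\sigma=\kappa e^\gamma\theta>g_m$. As $\sigma\le1$, it satisfies $\beta\ge e^{-\gamma}\sigma=\kappa\theta$.

Let $\alpha$ be the smallest grid point not below $\kappa D/n$. It exists because $\kappa D/n<\kappa\theta\le\beta$. It satisfies $\alpha\le\max\{g_m,e^\gamma\kappa D/n\}\le\kappa a$. Thus

$$\kappa D/n\le\alpha\le\kappa a<\kappa\theta\le\beta\le\sigma .$$

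*Step 3: integration.* On $[\alpha,\beta]$, Eq. (10) holds and its right side is non-negative. We restrict the integral to $[\kappa a,\kappa\theta]$ and substitute $\lambda=\kappa u$:

$$\ell\ge\int_a^\theta\frac{nu-D}{u(1-\kappa u)}\,du\ge n\int_a^\theta\frac{u-a}{u(1-u)}\,du=n\,\mathrm{kl}(a,\theta).$$

The second inequality uses $D\le na$ and $\kappa\ge1$. ∎

**Proof of Theorem 1.** For part (a), apply Lemmas 1 and 2 with $x=n(C_\lambda)$, $d=D(C_\lambda)$ and $D=D(A)$.

For part (b), note that $p_t$ depends only on the earlier flags, so it is independent of $y_t$. Therefore

$$\mathbb ED(C_\lambda)=\sum_tqc_t\Pr[p_t\le\lambda]=q\,\mathbb EK(C_\lambda).$$

Equation (9) is linear in the counts, so it also holds for their means. The forecasts have finitely many possible values. Lemma 2 thus applies with $x=\mathbb E\,n(C_\lambda)$, $d=\mathbb ED(C_\lambda)$ and $D=qK(A)$. The hull point at $n$ is a mixture of at most two thresholds, which proves Eq. (4). Its mean real background is $\mathbb E(K-D)=(1-q)\mathbb EK$.

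For imperfect decoys, use $\mathbb ED(C_\lambda)\ge q_-\mathbb EK(C_\lambda)$ and $\mathbb ED(A)\le q_+K(A)$ in the same argument.

For part (c), put $X=(n-K^+)/\sqrt{K^+}$. Suppose that the mean signal and background counts of every threshold with positive mean length obeyed $s<X\sqrt K$. By concavity of the square root, the mixture from part (b) would obey the same inequality. Its signal would then be less than $X\sqrt{K^+}=n-K^+$, a contradiction. ∎

## C Proof of Theorem 2

Put $J(v,V)=n\,\mathrm{kl}(v/n,V/n)$ for $v<V$, and $J=0$ otherwise. Then $I_n(K,K')=J(qK,qK')$. The function $J$ is non-increasing in $v$ and non-decreasing in $V$.

**Lemma 3.** *For $v,V\in[0,n/2]$, the function $\sqrt J$ is $2\sqrt2$-Lipschitz in each of $\sqrt v$ and $\sqrt V$.*

*Proof.* By continuity, it suffices to treat $0<v<V$. Equation (1) gives $J\ge(V-v)^2/(2V)$, together with

$$\partial_VJ\le\frac{2(V-v)}{V},\qquad|\partial_vJ|=\int_v^V\frac{dw}{w(1-w/n)}\le2\ln\frac Vv\le\frac{2(V-v)}{\sqrt{vV}} .$$

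The two required derivatives have magnitudes $\sqrt{V/J}\,\partial_VJ$ and $\sqrt{v/J}\,|\partial_vJ|$. Both are at most $2\sqrt2$. ∎

**Concentration.** Let $Y\sim\mathrm{Bin}(k,q)$. The Chernoff bound and the inequality $\mathrm{kl}(a,\theta)\ge(\sqrt a-\sqrt\theta)^2$ show that each of the events

$$\sqrt Y>\sqrt{qk}+\sqrt z,\qquad\sqrt Y<\sqrt{qk}-\sqrt z$$

has probability at most $e^{-z}$.

Fix $\lambda$. Membership of event $t$ in $C_\lambda$ is decided before $y_t$ is read. The flags of the successive background events in $C_\lambda$ are therefore an initial segment of an independent $\mathrm{Bernoulli}(q)$ sequence. We apply the lower-tail bound to the first $N$ partial sums of this sequence.

We have $\operatorname{logit}g_1\le\ln N$ and $-\operatorname{logit}g_m\le\ln N+1/N$. The forecasts thus take at most $2N\ln N+3\le2N^2-1$ values, and only these values of $\lambda$ need to be considered.

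For each length $n$, we also fix a cut $A_n$ attaining $K^*(n)$. This choice does not depend on the flags, and we apply the upper-tail bound to it. There are at most $2N^3$ events in total. With probability at least $1-\delta$, for all $\lambda$ and $n$,

$$\sqrt{qK(C_\lambda)}\le\sqrt{D(C_\lambda)}+\sqrt z,\qquad\sqrt{D(A_n)}\le\sqrt{qK^*(n)}+\sqrt z . \tag{11}$$

**The final ranking.** The quantities $\bar K(n)$ and $H(n)$ are the same convex combination of the counts $K$ and $D$ at two hull vertices. The function $D\mapsto(\sqrt D+\sqrt z)^2$ is concave, so Eq. (11) gives

$$\sqrt{q\bar K(n)}\le\sqrt{H(n)}+\sqrt z . \tag{12}$$

It follows that $H\ge q\bar K-2\sqrt{zq\bar K}$. This proves the claim about the real background, which equals $\bar K-H$.

**The price.** Set $v=qK^*(n)$ and $V=q\bar K(n)$, both at most $n/2$. Define

$$v'=\min\{e^\gamma D(A_n)+ng_m,\ n/2\},\qquad V'=\min\{e^{-\gamma}H(n),\ n/2\}.$$

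Theorem 1(a) implies $J(v',V')\le\ell$. Our grid gives $e^\gamma D(A_n)+ng_m\le D(A_n)+3$ and $e^{-\gamma}H(n)\ge H(n)-1$. Equations (11) and (12) then yield

$$\sqrt{v'}\le\sqrt v+\sqrt z+\sqrt3,\qquad\sqrt V\le\sqrt{V'}+\sqrt z+1 .$$

By Lemma 3 and the monotonicity of $J$,

$$\sqrt{J(v,V)}\le\sqrt\ell+2\sqrt2\,\big(2\sqrt z+1+\sqrt3\big).$$

Since $m\le N^2$, we have $\sqrt\ell\le\sqrt{\ln L}+2\sqrt{z/3}$. Since $z\ge\ln54$, the terms other than $\sqrt{\ln L}$ sum to less than $11\sqrt z$. ∎

## D Proof of Theorem 3

**Construction.** Choose a prime $P$ with $n\le P\le2n$, and take the events to be $\{1,\dots,n\}\times\mathbb F_P$. Let the cuts $A_1,\dots,A_L$ be the graphs of distinct polynomials of degree less than $k=\lceil\ln L/\ln n\rceil$, as in a Reed–Solomon code. There are enough of these because $P^k\ge L$. Each cut has length $n$, and two cuts share at most $k-1\le\ln L/\ln n$ events.

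Draw an index $j^*$ uniformly. Given $j^*$, make each event background independently, with probability $\phi_0=K_0/n$ inside $A_{j^*}$ and $\phi_1=K_1/n$ outside. Then $\mathbb EK^*(n)\le K_0$. The flags are conditionally independent, with rate $a=q\phi_0$ inside $A_{j^*}$ and rate $\theta=q\phi_1\le1/2$ outside.

**The good cut cannot be identified.** Let $Q$ be the law of independent flags that all have rate $\theta$. Let $\Lambda_j$ be the likelihood ratio of the flags under $j^*=j$ with respect to $Q$, and let $\mathbb E_j$ be the mean under $j^*=j$. We claim that for $r\ge0$,

$$\mathbb E_Q\Lambda_j^{1+r}=\mathbb E_j\Lambda_j^r\le e^{r(1+r)I}. \tag{13}$$

If $a=0$, then $\Lambda_j=e^I$ almost surely under $j^*=j$, and the claim holds. Otherwise put $\eta=\operatorname{logit}\theta-\operatorname{logit}a>0$, so that

$$\ln\Lambda_j=I-\eta\,\big(D(A_j)-na\big).$$

Let $\psi(w)=\ln(1+e^w)$ and $w_0=\operatorname{logit}a$. The function $\psi''$ is increasing on $w\le0$, and $\psi''(w_0)=a(1-a)$. Taylor's formula gives

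$$I=n\int_0^\eta(\eta-w)\,\psi''(w_0+w)\,dw\ge\tfrac12\,na(1-a)\eta^2,$$

$$\ln\mathbb E_je^{-r\eta(D(A_j)-na)}=n\int_0^{r\eta}(r\eta-w)\,\psi''(w_0-w)\,dw\le\tfrac12\,na(1-a)r^2\eta^2\le r^2I .$$

This proves Eq. (13).

Let $\pi_j$ be the posterior probability of $j^*=j$ given the flags. By Jensen's inequality,

$$\mathbb E\max_j\pi_j=\frac1L\,\mathbb E_Q\max_j\Lambda_j\le\frac1L\Big(\sum_j\mathbb E_Q\Lambda_j^{1+r}\Big)^{1/(1+r)}\le\exp\!\Big(rI-\frac{r\ln L}{1+r}\Big).$$

For $1+r=\sqrt{(\ln L)/I}$, the right side equals $\exp[-(\sqrt{\ln L}-\sqrt I)^2]$.

**Every list has small overlap with the good cut.** Let $C$ be the returned set, with $|C|\le n$. Condition on the flags and on any randomness of the rule. By the Cauchy–Schwarz inequality, the mean overlap with $A_{j^*}$ is

$$\sum_j\pi_j|C\cap A_j|\le\sqrt n\,\Big\|\sum_j\pi_j\mathbf 1_{A_j}\Big\|_2\le\sqrt n\,\sqrt{n\max_j\pi_j+\frac{\ln L}{\ln n}} .$$

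Averaging and applying Jensen's inequality again gives $\mathbb E|C\cap A_{j^*}|\le n\xi$.

**Composition of the list.** Condition now on $j^*$ as well. A real event with prior background probability $\phi$ is signal with probability $(1-\phi)/(1-q\phi)$. It is background with probability $(1-q)\phi/(1-q\phi)$. Its mean contribution to

$$\phi_1s-(1-\phi_1)\frac{b}{1-q}$$

is therefore $(\phi_1-\phi)/(1-q\phi)$. This vanishes outside $A_{j^*}$ and is at most $2(\phi_1-\phi_0)$ inside. The overlap bound now gives Eq. (7).

If $\mathbb Es\ge n-K$ and $\mathbb Eb\le(1-q)K$, the left side of Eq. (7) is at least $K_1-K$. This proves Eq. (8).

The last claim is immediate for $K\ge K_1$. For $K<K_1$, Eqs. (8) and (2) give

$$\sqrt{qK_1}-\sqrt{qK}\le\frac{q(K_1-K)}{\sqrt{qK_1}}\le2\xi\sqrt{2I}.$$

Lemma 3 then yields $\sqrt{I_n(K_0,K)}\ge(1-8\xi)\sqrt I$. ∎
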